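\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\fl}{\underline{v}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Perfect Bayesian Equilibria in Repeated Auctions:\\ A Second Buyer Replaces Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller offers a fresh item in each of $n$ rounds to the same buyers, whose independent private values never change. In each round she runs a second-price auction with personalized reserve prices, and she cannot commit to anything beyond that round. With one buyer, the classical prediction is that her revenue per round falls to the lowest possible value. We show that a second buyer overturns this. When the value distributions share a finite positive support, some Perfect Bayesian Equilibrium earns $n$ times the revenue of Myerson's optimal auction, up to an additive constant. This needs a mild condition at the two ends of the support. Without that condition, the loss per round is at most the sum of the two extreme gaps in the support. The distributions need not be identical or regular. Every smaller revenue also arises in equilibrium, up to an additive constant.
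\end{abstract}

\section{Introduction}
An ad exchange sells similar impressions to the same advertisers day after day, and it can reset each advertiser's reserve price in light of his past bids. An advertiser who expects this has a reason to hide his value. This is the \emph{ratchet effect}. Devanur, Peres and Sivan~\cite{DPS} studied it for one buyer facing posted prices. They closed by asking what happens when several buyers, with independent but non-identical distributions, face repeated auctions with personalized reserves. We answer this question for finitely supported values, in the setting where commitment is hardest to do without: a known last round.

\paragraph{Questions we study.} How much can the seller earn in a Perfect Bayesian Equilibrium (PBE), and which auctions can she carry out?

\begin{definition}\label{def:game}
The \emph{Finite Horizon Repeated Auction game} has one seller, $m\ge2$ buyers and $n$ rounds. Buyer $i$'s private value $v_i$ is drawn once, independently of the others, from a known distribution $F_i$ with mass function $f_i$. Every $F_i$ has the same finite support $V\subset(0,\infty)$, with $|V|\ge2$. Each round proceeds as follows.
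\begin{enumerate}
\item The seller posts reserves $r\in[0,\infty]^m$ for a perishable item that costs her nothing.
\item Simultaneously, each buyer submits a nonnegative real bid or abstains.
\item Bids below their bidder's reserve are discarded. The highest remaining bid wins, with ties broken by any fixed rule. The winner pays the larger of his reserve and the highest other remaining bid.
\end{enumerate}
All reserves and bids are public. Utilities are quasilinear and are summed over rounds without discounting.
\end{definition}

Let $\ell=\min V$ and $h=\max V$. For $x\in V$, let $x^+$ and $x^-$ be the next value above and below $x$, with $h^+=\infty$. We write $h^{--}$ for $(h^-)^-$.

\paragraph{A revenue upper bound.} Let $\OPT$ be the largest expected revenue of a one-shot mechanism that is Bayesian incentive compatible and interim individually rational. A seller who could commit to an arbitrary mechanism would earn $n\cdot\OPT$. The following standard bound is proved in Appendix~\ref{app:upper}.

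\begin{proposition}[\cite{BB,DPS}]\label{prop:upper}
No PBE has revenue above $n\cdot\OPT$.
\end{proposition}

Two things appear to keep our seller well below this benchmark. Her auction format is not optimal even in a single round. More seriously, she must use what she has learned in the last round, and backward induction spreads this temptation to earlier rounds. With one buyer and two values, the price is $\ell$ in all but a bounded number of final rounds~\cite{HT}. The same holds for any finite set of values in equilibria with a weak Markov property~\cite{Schmidt}.

\paragraph{Our results.} With two or more buyers, neither obstacle matters. Let
\[
\varepsilon=(h-h^-)\Pr\big[\max_i v_i\ge h^-\big]+(\ell^+-\ell)\Pr\big[v_i=\ell\text{ for all }i\ne1\big].
\]

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $F_1,\dots,F_m$, such that for every $n\ge C$ and every $x\in[0,\,n(\OPT-\varepsilon)]$, some PBE has revenue within $C$ of $x$. The same holds with $\varepsilon$ replaced by $0$ if $|V|\ge3$ and
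\begin{enumerate}
\item[(a)] $(h-h^-)f_i(h)\le(h^--h^{--})f_i(h^-)$ for every buyer $i$, and
\item[(b)] for at least one buyer $i$, the value $\ell^+$ does not maximize $p\Pr[v_i\ge p]$.
\end{enumerate}
\end{theorem}

If $V$ is equally spaced, (a) says that the top value is no more likely than the one below it. For example, both conditions hold for the uniform distribution on $\{1,\dots,d\}$ with $d\ge5$. Under (a) and (b), the best PBE earns $n\cdot\OPT-O(1)$, and the set of per-round equilibrium revenues converges to exactly $[0,\OPT]$. The proof constructs three kinds of equilibria.

\paragraph{1. An ascending equilibrium.} The buyers raise their bids by one value per round until a single contender is left. The item then goes to a highest-value buyer, at no less than the second-highest value, in all but $O(1)$ rounds (Theorem~\ref{thm:asc}). The seller never learns more than a lower bound on the winner's value unless that value is $h$. His ability to pose as the lowest remaining type keeps the price from rising.

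\paragraph{2. A boycott equilibrium.} There is also a PBE whose \emph{total} revenue is $O(1)$, although every buyer values every item at $\ell$ or more (Theorem~\ref{thm:boycott}). Its source is a tie. Suppose buyer 2 is known to have value $L$, and buyer 1 has value at least $L$. In one equilibrium buyer 1 wins at price $L$ and conceals his value. In another, buyer 2 wins ties, so buyer 1 gains nothing by hiding and pays more than $L$ whenever he can. The revenue gap between the two grows linearly with the horizon. It can therefore induce the seller to give each buyer a free item, and the promise of that item makes every buyer willing to refuse all earlier offers.

\paragraph{3. Optimal revenue.} The threat of a boycott holds the seller to a plan for as long as enough uncertainty remains. We use it to run Myerson's auction, or almost any other auction that ranks buyers by scores, as a clock auction (Theorem~\ref{thm:priority}). The seller withholds the item or favors a weaker buyer when the auction calls for it. She also pays bounded bonuses that offset what a buyer could gain by hiding until the last rounds.

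\paragraph{Scope.} These are existence results for PBE with unrestricted beliefs after zero-probability actions, the solution concept of~\cite{DPS}. They use no mediator, public randomization device, price grid or behavioral type. After certain deviations by the seller, a buyer bids above his value, which is weakly dominated in a one-shot auction. The constant $C$ can be very large. We do not treat atomless distributions, and we do not know whether $\varepsilon$ can always be removed.

\subsection{Related Work}
\paragraph{Repeated sales to one buyer.} The model is due to Hart and Tirole~\cite{HT} and Schmidt~\cite{Schmidt}. For atomless distributions, \cite{DPS} show that pure threshold equilibria fail to exist beyond two rounds, and that a promise not to raise prices yields revenue of order $\sqrt n$ for $U[0,1]$. Patel, Pountourakis and Taggart~\cite{PPT} obtain revenue guarantees over a discounted infinite horizon when the buyer may be myopic.

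\paragraph{Several buyers.} The closest work is by Immorlica, Lucier, Pountourakis and Taggart~\cite{ILPT}, who first showed that competition counteracts the ratchet effect. With an anonymous posted price and a discounted infinite horizon, they construct an equilibrium with ascending prices that earns a constant fraction of the benchmark. We obtain the whole benchmark, with personalized reserves and a finite horizon. The results are not nested, since they allow a continuum of values and impose refinements that we do not. Caillaud and Mezzetti~\cite{CM} analyze two consecutive ascending auctions with persistent values and no commitment. A separate literature studies a seller who re-auctions one durable item until it sells~\cite{MV,Skreta,LMSZ}. There the game ends with the sale, so the winner has no reason to fear later prices.

\paragraph{Ideas we build on.} Using several equilibria of the final rounds to enforce earlier play is the method of Beno\^it and Krishna~\cite{BK}. It does not apply directly here, because playing a one-shot equilibrium changes the beliefs. Ausubel and Deneckere~\cite{AD} discipline a seller by a low-revenue equilibrium over an infinite horizon. The argument in Lemma~\ref{lem:aux} that the seller can learn only a bounded amount is in the spirit of~\cite{FL,Schmidt}. Passing to a limit of finite games, with a message that restores convexity, follows~\cite{HRR,Manelli}. Equilibria of second-price auctions in which a high bid deters rivals are classical~\cite{BH}. That clock auctions keep the winner's value private is stressed by Milgrom and Segal~\cite{MS}.

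\paragraph{Organization.} Section~\ref{sec:prelim} sets up the tools. Section~\ref{sec:one} treats the case where only one value is unknown. Sections~\ref{sec:asc}, \ref{sec:boycott} and~\ref{sec:opt} construct the three kinds of equilibria. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Perfect Bayesian Equilibrium.} A PBE specifies strategies and, after each public history, a common product belief $\mu=\mu_1\times\dots\times\mu_m$ on $V^m$. The belief starts at the prior and is unaffected by the seller's moves. The marginal $\mu_i$ is updated from buyer $i$'s action by Bayes' rule if that action has positive probability, and is unrestricted otherwise. After every history, the seller and every buyer best respond. This includes buyers whose values the current belief rules out. All randomizations we use have finite support, and it suffices to check one-round deviations.

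\paragraph{Notation.} Let $G_k(\mu)$ be the game with $k$ rounds left and belief $\mu$. For an equilibrium of this game, $U_i(v)$ is the expected utility of buyer $i$ with value $v\in V$. It is nonnegative because he can abstain.

Let $S_i$ be the support of $\mu_i$, and call $\fl_i=\min S_i$ the \emph{floor} of buyer $i$. Put $L=\max_i\fl_i$. A buyer is \emph{known} if $|S_i|=1$. A belief is an \emph{interval belief} if each $\mu_i$ is $F_i$ conditioned on a set of consecutive values. There are finitely many interval beliefs, so all constants below can be chosen uniformly over them.

\paragraph{The punishment.} Suppose buyer $i$ is believed to have value $h$. The following is an equilibrium for every horizon. The seller posts $r_i=h$ and sets all other reserves to $\infty$. Whatever she posts, all buyers bid their values, and the belief about $i$ never changes. The seller expects $h$ per round, and no reserves give her more. No buyer expects a future gain, so truthful bidding is optimal. In this equilibrium \emph{every buyer gets zero, whatever his value}.

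\paragraph{Responses.} A \emph{response} to $r$ in $G_k(\mu)$ is an equilibrium of the game that remains once $r$ is posted. To specify an equilibrium of $G_k(\mu)$, we give a response to every $r$ and let the seller choose among the vectors whose responses have the largest revenue.

We build a response by giving each buyer a finite \emph{menu} of actions, from which each value in $S_i$ chooses, possibly at random. To every profile of menu actions we attach a belief obeying Bayes' rule and an equilibrium of the remaining $k-1$ rounds. Unless stated otherwise, the menu consists of the actions that are used. A buyer who leaves his menu is believed to have value $h$, and the punishment begins.

\begin{fact}\label{fact:response}
Such a description is a response provided that, for every $i$ and $v\in S_i$,
\begin{enumerate}
\item[(R1)] no other menu action is better than the prescribed one, and
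\item[(R2)] the prescribed total utility is at least the current-round utility of bidding $v$.
\end{enumerate}
\end{fact}

Indeed, bidding $v$ maximizes current-round utility, and an action off the menu earns nothing later. For the same reason, a value $v\notin S_i$ has an optimal action among the menu actions and the bid $v$. We let him take it.

\begin{fact}[Splicing]\label{fact:splice}
Suppose $G_k(\mu)$ has an equilibrium with revenue $W$, and some $r^*$ has a response with revenue at least $W$. Then $G_k(\mu)$ has an equilibrium that opens with $r^*$ and this response.
\end{fact}

To see this, answer every $r\ne r^*$ as in the first equilibrium.

\paragraph{Pooling rounds.} In an \emph{idle round}, all reserves are $\infty$ and everyone abstains. In a \emph{sale to $i$ at price $p\le\fl_i$}, the seller posts $r_i=p$ and sets the other reserves to $\infty$. Buyer $i$ bids $p$ and the others abstain. Neither kind of round changes the belief. By Fact~\ref{fact:response}, either one followed by any equilibrium of $G_{k-1}(\mu)$ is a response.

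\paragraph{Families.} A \emph{family} at $\mu$ consists of an equilibrium of $G_k(\mu)$ for every sufficiently large $k$. It has \emph{rate} $\rho$ if its revenue is $\rho k+O(1)$. It is \emph{led by} a buyer $\lambda$ if $\fl_\lambda=L$ and
\begin{enumerate}
\item[(L1)] $U_i(v)=0$ for every $i$ and every $v\le\fl_i$;
\item[(L2)] $U_i(v)=0$ for every known buyer $i\ne\lambda$ and every $v\in V$;
\item[(L3)] $U_\lambda(v)\to\infty$ as $k\to\infty$, for every $v\in S_\lambda$ with $v>L$.
\end{enumerate}

\section{Finite horizon with one unknown value}\label{sec:one}
Throughout this section, $\mu$ is an interval belief, $\fl_\lambda=L$, and every buyer other than $\lambda$ is known. We call these buyers \emph{rivals}. Their values are at most $L$. We construct an equilibrium in which $\lambda$ pays $L$ in almost every round and the rivals get exactly nothing.

\subsection{An auxiliary posted-price game}
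Let $T=S_\lambda$, and assume $|T|\ge2$. In each round of the auxiliary game, the seller makes an \emph{offer}. This is either \emph{pool}, which sells automatically at price $L$, or a price $p\in[L,h]$, which the buyer accepts or rejects.

For each distribution $\nu$ on $T$, we define a set $E_k(\nu)$ of pairs $(u,R)$, where $u\in\mathbb R^T$ lists the buyer's utilities and $R$ is the revenue. Let $E_0(\nu)=\{(0,0)\}$. For $k\ge1$, define \emph{replies} to offers as follows.
\begin{itemize}
\item A reply to pool is a pair $(u',R')\in E_{k-1}(\nu)$. Its payoffs are $u(v)=v-L+u'(v)$ and $R=L+R'$.
\item A reply to $p$ consists of acceptance probabilities $x\in[0,1]^T$ with $x(L)=0$, beliefs $\nu^1,\nu^0$ on $T$, and pairs $(u^s,R^s)\in E_{k-1}(\nu^s)$ for $s=0,1$. With $q=\sum_v\nu(v)x(v)$, we require
\[
q\,\nu^1(v)=\nu(v)x(v),\qquad(1-q)\,\nu^0(v)=\nu(v)(1-x(v)).
\]
We also require that $x(v)$ maximize $z\,(v-p+u^1(v))+(1-z)\,u^0(v)$ over $z\in[0,1]$, for every $v\in T$. The payoffs are these maxima $u(v)$, and $R=q(p+R^1)+(1-q)R^0$.
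\end{itemize}
A pair $(u,R)$ belongs to $E_k(\nu)$ if every offer has a reply with revenue at most $R$, and $u$ is a convex combination of the utility vectors of replies with revenue exactly $R$. By Carath\'eodory's theorem, $|T|+1$ replies suffice. We think of the seller as drawing one of them at random and announcing it. By induction, every $(u,R)\in E_k(\nu)$ has $0\le u\le kh$ and $kL\le R\le kh$.

\begin{lemma}\label{lem:aux}
Let $\nu$ have full support on $T$. Then $E_k(\nu)$ is nonempty for every $k$. If $k$ is large enough, every $(u,R)\in E_k(\nu)$ has $u(v)\ge v-L$ for all $v\in T$.
\end{lemma}

\begin{proof}
\textbf{Finitely many prices.} For a finite set $P\subset(L,h]$, define $E^P_k$ in the same way, with prices restricted to $P$. The restricted game is finite, so it has a sequential equilibrium~\cite{KW}. Value $L$ can never gain anything, so he rejects every price in $P$. Consistent beliefs obey Bayes' rule from one round to the next, on and off the path. By backward induction, the continuation payoffs at any move of the seller with $j$ rounds left and belief $\nu'$ lie in $E_j^P(\nu')$. In particular, $E_k^P(\nu)\ne\emptyset$.

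\textbf{Passing to the limit.} Let $P_a$ be finite sets that become dense in $[L,h]$ as $a\to\infty$. We claim that if $\nu_a\to\nu'$ and $(u_a,R_a)\in E_k^{P_a}(\nu_a)$ converges to $(u,R)$, then $(u,R)\in E_k(\nu')$. The claim gives nonemptiness, since payoffs are bounded.

We prove it by induction on $k$. The data of a reply lie in a compact set, and the conditions on them are closed, by the induction hypothesis. So any sequence of replies to convergent offers has a subsequence converging to a reply to the limit offer. Given an offer, approximate it by offers allowed under $P_a$, and take replies with revenue at most $R_a$. The limit is a reply with revenue at most $R$. Next, write $u_a$ as a combination of $|T|+1$ replies with revenue $R_a$, and pass to a subsequence along which the weights, offers and replies converge. This writes $u$ as a combination of replies with revenue $R$.

\textbf{The seller must eventually pool.} Let $\alpha=\nu(L)$ and fix $(u,R)\in E_k(\nu)$. Follow any realization of the seller's draws in which the buyer rejects every price, and let $N$ be the number of pool offers. When $t$ rounds are left, let $\nu_t$ be the belief and $R_t$ the continuation revenue, and put $y_t=1/\nu_t(L)$.

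After pool, $y_{t-1}=y_t$. After a price, $y_{t-1}=(1-q)y_t$, because $x(L)=0$. Hence $1\le y_0\le\dots\le y_k=1/\alpha$. The reply drawn has revenue exactly $R_t$, so
\[
y_tR_t-y_{t-1}R_{t-1}=\begin{cases}y_tL&\text{after pool,}\\(y_t-y_{t-1})(p+R^1)&\text{after a price }p.\end{cases}
\]
Here $p+R^1\le ht$. Summing over $t\le j$ gives, for each $j\le k$,
\[
jL\le y_jR_j\le\frac{NL}{\alpha}+h\sum_{t=1}^{j}t\,(y_t-y_{t-1}).
\]
Divide by $j^2$, sum over $j\le k$, and use $\sum_{j\ge t}j^{-2}\le2/t$. This gives
\[
L\sum_{j=1}^k\frac1j\le\frac{2NL}{\alpha}+\frac{2h}{\alpha}.
\]
Once $\sum_{j\le k}1/j>2h/(\alpha L)$, every such realization has $N\ge1$. A buyer with value $v$ can reject every price, so $u(v)\ge v-L$.
\end{proof}

\subsection{Back to the auction}
\begin{lemma}\label{lem:one}
There is a family at $\mu$, led by $\lambda$, that sells to $\lambda$ at price $L$ in all but a bounded number of final rounds. In particular, its rate is $L$.
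\end{lemma}

\begin{proof}
If $\lambda$ is known, set $K=0$ and skip to the second step. Otherwise, choose $K$ and a pair in $E_K(\mu_\lambda)$ with $u(v)\ge v-L$, using Lemma~\ref{lem:aux}. Floors in this proof always refer to the initial belief $\mu$.

\textbf{The last $K$ rounds.} We turn each pair $(u,R)\in E_k(\nu)$ into an equilibrium of the auction game, by induction on $k$. The seller draws one of the at most $|T|+1$ replies, say number $s$. She sets $r_\lambda$ to its price, which is $L$ for pool, and sets every rival's reserve to $h+s$. This excludes the rivals and announces $s$. The rivals abstain. Buyer $\lambda$ follows the reply, bidding $r_\lambda$ to buy and abstaining to reject. After a price, both actions are on his menu.

For any other vector $r$, use the replies that have revenue at most $R$, as follows.
\begin{enumerate}
\item[(i)] If $r_i\le\fl_i$ for some buyer $i$, then one such buyer bids $h$ and the others abstain. Play continues as in the reply to pool.
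\item[(ii)] Otherwise the rivals abstain. If $r_\lambda\le h$, buyer $\lambda$ follows the reply to the price $r_\lambda$. If $r_\lambda>h$, he abstains and play continues as in the reply to pool.
\end{enumerate}
In case (i), the bidder obtains the item at his reserve, and any other buyer would have to pay $h$ to take it from him. The round earns $r_i\le L$, which is no more than pool earns. In case (ii), each rival's reserve exceeds his value. A reply to a price $p$ gives each $v\in T$ at least $\max(v-p,0)$. Thus (R1) and (R2) hold throughout, for the rivals and for every $v\in T$. No vector earns the seller more than $R$. So we have an equilibrium with payoffs $(u,R)$.

\textbf{Earlier rounds.} For $k>K$, the seller sells to $\lambda$ at price $L$, and the equilibrium for $k-1$ rounds follows. It also follows every other vector $r$. If some $r_i\le\fl_i$, the buyers bid as in (i). Otherwise everyone abstains. In that case (R2) holds for $\lambda$ because his continuation utility is at least $v-L\ge v-r_\lambda$. No vector earns more than $L$ in the current round, so this is an equilibrium.

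As long as the buyers stay on their menus, the seller's strategy sets $r_\lambda\ge L$ and every rival's reserve above $h$. This gives (L1) and (L2). Finally, $U_\lambda(v)\ge(k-K)(v-L)$ for $v\in T$, which gives (L3).
\end{proof}

\begin{remark}
Case (i) is the only place in the paper where a buyer is asked to bid above his value. It stops the seller from using a known rival as a fallback while she screens $\lambda$. A fallback would reward a buyer for having understated his value, contradicting (L2).
\end{remark}

\section{The ascending equilibrium}\label{sec:asc}
Let $\mu$ be an interval belief, and let $\fl_\lambda=L$. Choose a \emph{favorite} $\kappa$, a buyer with $L\in S_\kappa$. We require that either $\kappa=\lambda$ or $\lambda$ is known. Give the favorite the cap $c_\kappa=L$, and every other buyer the cap $c_i=L^+$.

In a \emph{clock round}, each buyer $i$ bids $\min(v_i,c_i)$, \emph{whatever the reserves are}. Each resulting bid profile $b$ leads to an interval belief $\mu^b$. Define the \emph{new leader} $\lambda(b)$ as follows. If anyone bids $L^+$, it is the first such buyer in index order. Otherwise it is $\kappa$ if he bids $L$, and $\lambda$ if not. In each case the new leader has the highest floor in $\mu^b$.

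\begin{lemma}\label{lem:clock}
Assign to each $\mu^b$ a family led by $\lambda(b)$. Then a clock round followed by these families is a family at $\mu$. If the assigned families have rates, its rate is their expectation. If $\kappa=\lambda$, it is led by $\lambda$.
\end{lemma}

\begin{proof}
\textbf{Buyers.} Fix any reserves. Buyer $\lambda$ has the single menu action $L$. Any buyer $i\ne\lambda$ who bids below his cap becomes known and is not the new leader. By (L2), he gets nothing later, whatever his value.

Suppose $v\in S_i$ and $v\le c_i$. This buyer bids his value, which is optimal in the current round. No other menu action earns anything later. For a bid below the cap we have just seen this. A bid of $c_i$ makes his floor $c_i\ge v$, so (L1) applies. Thus (R1) and (R2) hold.

Suppose instead that $v\in S_i$ and $v>c_i$. All floors are at most $L$, so with positive probability no other buyer bids $L^+$. In that event, bidding $c_i$ makes $i$ the new leader, with floor $c_i<v$. By (L3), his utility tends to infinity with $k$. Any other action earns at most $h$ now and nothing later. So (R1) and (R2) hold for large $k$.

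\textbf{Seller.} Her reserves affect neither the bids nor the continuation, and a round cannot earn more than its highest bid. She collects the highest bid by posting $r_\lambda=L$, and, for $i\ne\lambda$, posting $r_i=\infty$ if $i$ is known and $r_i=L^+$ if not. We let her post these reserves. The statement about rates follows.

\textbf{The case $\kappa=\lambda$.} Each buyer's reserve is at least his floor, and menu actions never lower a floor. This gives (L1). A known buyer $i\ne\lambda$ faces an infinite reserve, stays known, and does not become the leader. This gives (L2). We proved (L3) above.
\end{proof}

We now define the \emph{ascending family} $A(\mu,\lambda)$, for every interval belief $\mu$ and buyer $\lambda$ with $\fl_\lambda=L$. If all other buyers are known, it is the family of Lemma~\ref{lem:one}. Otherwise, it is a clock round with $\kappa=\lambda$, followed by $A(\mu^b,\lambda(b))$. Each clock round either raises $L$ or makes every buyer except the leader known. So the recursion ends within $|V|$ rounds.

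By Lemmas~\ref{lem:one} and~\ref{lem:clock}, $A(\mu,\lambda)$ is led by $\lambda$. Its rate is the expected final value of $L$, which is at least $\ell>0$. When the recursion ends, the leader's value is at least $L$ and all other values are at most $L$. Starting from the prior, we obtain the following.

\begin{theorem}\label{thm:asc}
For all large $n$, there is a PBE in which, in all but $O(1)$ rounds, the item goes to a highest-value buyer at a price no lower than the second-highest value.
\end{theorem}

\section{Boycotts}\label{sec:boycott}
A belief $\mu$ \emph{admits a boycott} if there is a constant $W$ such that, for all large $k$, the game $G_k(\mu)$ has an equilibrium with revenue $W$.

\begin{lemma}\label{lem:rates}
If there are two families at $\mu$ with different rates, then $\mu$ admits a boycott.
\end{lemma}

\begin{proof}
Let the revenues of the families be $R_k$ and $R'_k$, where the second has the higher rate. Fix $k$ so large that $R'_k\ge R_{k+t}$ for $t=1,\dots,m$. Start with the equilibrium of revenue $R'_k$. Put $m$ rounds in front of it, one at a time, each a sale at price $0$ to a different buyer. By Fact~\ref{fact:splice}, each step gives an equilibrium. The result is an equilibrium of $G_{k+m}(\mu)$ with revenue $W=R'_k$ in which $U_i(v)\ge v$ for every $i$ and $v$.

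Any equilibrium with this last property extends by one round. Answer every $r$ by having all buyers abstain, and then play that equilibrium. Condition (R2) holds because one round is worth at most $v$. The seller gets $W$ whatever she posts, and utilities are unchanged. Repeating this step covers all longer horizons.
\end{proof}

Call an interval belief \emph{contested} if at least two supports $S_i$ contain $L$, and some support contains a value above $L$.

\begin{lemma}\label{lem:contested}
Every contested belief admits a boycott.
\end{lemma}

\begin{proof}
\textbf{A tie with a known rival.} First suppose that some buyer $\kappa$ has floor $L$ and a possible value above $L$, that all other buyers are known, and that one of them, $g$, has value $L$. Both $\kappa$ and $g$ can lead. The family $A(\mu,\kappa)$ has rate $L$. In $A(\mu,g)$, buyer $\kappa$ bids $L^+$ with positive probability, so the rate exceeds $L$. By Lemma~\ref{lem:rates}, $\mu$ admits a boycott.

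We get a further family $B(\mu,\kappa)$ at this belief. It has $\lfloor k/2\rfloor$ idle rounds, followed by $A(\mu,\kappa)$ for the remaining rounds. For large $k$, the revenue still to come in each idle round exceeds the boycott revenue. So Fact~\ref{fact:splice} makes this an equilibrium. The family $B(\mu,\kappa)$ is led by $\kappa$, and it has rate $L/2$.

\textbf{The general case.} If some buyer with floor $L$ has a possible value above $L$, call him both $\lambda$ and $\kappa$. Since $\mu$ is contested, there is then a buyer $g\ne\kappa$ with $L\in S_g$.

Otherwise every buyer with floor $L$ is known. Call one of them both $\lambda$ and $g$, and let $\kappa$ be any buyer with a possible value above $L$. Then $L\in S_\kappa$, because $S_\kappa$ is an interval.

In both cases, consider the clock round with favorite $\kappa$. Let $b^*$ be the profile in which $\kappa$ and $g$ bid $L$ and everyone else bids his floor. It has positive probability. Its new leader is $\kappa$, and $\mu^{b^*}$ is a belief of the kind treated in the first step. Apply Lemma~\ref{lem:clock} twice. The first time, use ascending families after every profile. The second time, use $B(\mu^{b^*},\kappa)$ after $b^*$ and ascending families elsewhere. The two resulting families have different rates, so Lemma~\ref{lem:rates} applies.
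\end{proof}

The prior is contested, since every support contains both $\ell$ and $h$.

\begin{theorem}\label{thm:boycott}
There is a constant $W$ such that, for all large $n$, some PBE has total revenue $W$.
\end{theorem}

\section{Optimal revenue without commitment}\label{sec:opt}
\subsection{Implementing priority auctions}
A \emph{priority auction} $\cM$ is a one-shot mechanism given by entry values $e_i\in V$ and a strict ranking of all pairs $(i,v)$. For each $i$, the ranking is increasing in $v$. Buyer $i$ enters if $v_i\ge e_i$. The entrant whose pair $(i,v_i)$ ranks highest wins, and he pays the least value in $V$ with which he would still have won. Let $\Rev(\cM)$ be the expected revenue. We call $\cM$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $e_i\le h^-$ for every $i$, and $(i,v)$ outranks $(j,v')$ whenever $v>v'$ and $v\ge h^-$;
\item[(A2)] the entry values are not all equal to $\ell^+$.
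\end{enumerate}

\begin{theorem}\label{thm:priority}
For every admissible $\cM$ there is a constant $C$ with the following properties for all $n\ge C$. Some PBE reproduces the winner and the payment of $\cM$ in all but at most $C$ rounds, for every profile of values, except that ties at value $h$ may be broken differently. Moreover, for every $\theta\in[0,1]$, some PBE has revenue within $C$ of $\theta n\Rev(\cM)$.
\end{theorem}

\begin{proof}
\textbf{Constants.} Let $W$ bound the boycott revenues of all contested beliefs. Choose $J\ge1$ so that, at all horizons $k\ge J$, all these boycotts exist, and all ascending equilibria exist and have revenue at least $W$. This is possible because ascending families have positive rates. Let $\Delta$ be the smallest gap between values, and let $\gamma=\min_if_i(h)$. Choose an integer $M\ge Jh/(\gamma\Delta)$.

In a \emph{question round}, all reserves are $\infty$, and a buyer says yes by bidding $0$ and no by abstaining. Buyers who are not asked abstain. A \emph{bonus} for a buyer with floor $x>\ell$ consists of $M$ sales to him at price $x^-$.

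\textbf{The plan.} There are three phases.
\begin{enumerate}
\item \emph{Entry.} All buyers are asked, in the same round, whether $v_i\ge e_i$. Those who say yes are \emph{active}. If at least two are active, each active buyer with $e_i>\ell$ receives a bonus.

\item \emph{Clock.} This phase continues while at least two buyers are active and some active buyer has floor below $h^-$. The active buyer $j$ whose pair $(j,\fl_j)$ ranks lowest is asked whether $v_j>\fl_j$. If he says no, he becomes known and inactive. If he says yes, his floor rises by one value and he receives a bonus.

\item \emph{Delivery.} If some buyer is active, let $w$ be the one whose pair $(w,\fl_w)$ ranks highest, and let $t=\fl_w$. There are three cases.
\begin{enumerate}
\item Some buyer is active, and no inactive buyer has a possible value above $t$. Play $A(\mu,w)$ for all remaining rounds.
\item Some buyer is active, and some inactive buyer has a possible value above $t$. Sell to $w$ at price $t$ until $J$ rounds remain. Then play any ascending equilibrium.
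\item No buyer is active. Stay idle until $J$ rounds remain. Then play any ascending equilibrium.
\end{enumerate}
\end{enumerate}
The first two phases take a bounded number of rounds. Take $n$ large enough that at least $J$ rounds are always left for delivery.

By (A1), a buyer questioned in the clock phase has floor below $h^-$. Hence every active buyer has floor at most $h^-$, and his support extends up to $h$. Every inactive buyer's support lies below $h^-$. All beliefs in the plan are interval beliefs. When delivery starts, either at most one buyer is active, or all active buyers have floor $h^-$. In case (a) this gives $t=L$, so $A(\mu,w)$ is defined.

\textbf{Beliefs are contested until an ascending equilibrium starts.} The prior is contested. While two buyers are active, we have $L\le h^-$, and both of their supports contain $L$ and $h$.

In case (b) we have $t<h^-$, so $w$ is the only active buyer. His support contains $L$ and $h>L$. If $L>t$, some inactive buyer has floor $L$. If $L=t$, the inactive buyer with a possible value above $t$ has $L$ in his support.

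In case (c), every $e_i$ exceeds $\ell$, and by (A2) some $e_i$ exceeds $\ell^+$. So every support contains $L=\ell$, and one also contains $\ell^+$.

\textbf{Incentives.} We work backward through the plan, showing that each stage starts an equilibrium. Every branch ends with an ascending equilibrium of length at least $J$. So at each earlier stage the revenue to come is at least $W$, and the belief is contested. By Lemma~\ref{lem:contested} and Fact~\ref{fact:splice}, it suffices to show that each prescribed round is a response.

Pooling rounds are always responses. In a question round (R2) is trivial, so we only need truthful answers to be optimal. Consider a buyer with value $v$ who is asked whether $v\ge x$. If $x=\ell$, his menu contains only yes. So assume $x>\ell$.
\begin{itemize}
\item \emph{If $v<x$, saying yes earns zero.} His floor becomes $x$ and never falls while he stays on his menus. Until an ascending equilibrium starts, every reserve he faces is at least $x^-\ge v$. After that, (L1) applies.

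\item \emph{Saying no earns at most $Jh$.} He becomes inactive. In cases (b) and (c), he faces infinite reserves until the last $J$ rounds. In case (a), he faces infinite reserves until $A(\mu,w)$ starts, and he has no possible value above $L$. If he is known by then, (L2) gives him zero. If not, every menu action in its first round makes him known and not the leader. So he gains at most $h$, in that one round.

\item \emph{If $v\ge x$, saying yes earns at least $Jh$.} In the clock phase he is sure to get a bonus. At entry he gets one whenever another buyer enters, which has probability at least $\gamma$. The bonus is worth $M(v-x^-)\ge M\Delta$, and $\gamma M\Delta\ge Jh$.
\end{itemize}
Truthful answers are therefore optimal, and the plan is a PBE.

\textbf{The outcome.} If nobody enters, neither the plan nor $\cM$ sells, apart from the last $J$ rounds.

Suppose $w$ is the only active buyer at delivery. Every other entrant left with a pair ranked below $(w,t)$, so $w$ wins $\cM$ with value $t$. Either $t=e_w$, or $w$ was questioned at floor $t^-$ while another entrant outranked $(w,t^-)$. So $t$ is his payment in $\cM$. The plan sells to $w$ at price $t$ in all but $O(1)$ rounds. In case (a), this holds because nobody else can bid $L^+$.

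Suppose several buyers are active at delivery. They all have floor $h^-$, and case (a) applies. If no active buyer other than $w$ has value $h$, then $A(\mu,w)$ sells to $w$ at price $h^-$. Otherwise it sells at price $h$ to a buyer with value $h$. By (A1) and the choice of $w$, the auction $\cM$ does the same.

\textbf{Smaller revenues.} Let $n_0$ be a horizon beyond which the plan is defined, and let $k=\max(n_0,\lfloor\theta n\rfloor)$. The plan for $k$ rounds earns $k\Rev(\cM)+O(1)$, and at least $W$. Since the prior is contested, Fact~\ref{fact:splice} lets us put $n-k$ idle rounds in front of it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We use Myerson's theorem~\cite{Myerson} in its finite-support form~\cite{Elkind}. Define virtual values by $\varphi_i(h)=h$ and
\[
\varphi_i(v)=v-(v^+-v)\,\frac{\Pr[v_i>v]}{f_i(v)}\qquad(v<h).
\]
Let $\bar\varphi_i$ be the ironed virtual value. It is the nondecreasing function given by the slopes of the concave hull of the revenue curve in quantile space, and it averages $\varphi_i$ over intervals. Rank the pairs lexicographically by $(\bar\varphi_i(v),i,v)$. Let $e_i$ be the least value with $\bar\varphi_i(e_i)\ge0$; this value maximizes $p\Pr[v_i\ge p]$. The resulting priority auction $\cM^*$ has revenue $\OPT$.

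By Theorem~\ref{thm:priority}, it suffices to show that $\cM^*$ is admissible under (a) and (b), and that in general some admissible auction earns at least $\OPT-\varepsilon$.

\paragraph{Under conditions (a) and (b).} Condition (a) gives $h^{--}\le\varphi_i(h^-)<h^-$. Every value $v<h^-$ has $\varphi_i(v)<v\le h^{--}$. Ironing therefore leaves the two highest values alone and keeps all the others below $h^{--}$. This gives (A1). Condition (b) gives (A2).

\paragraph{Repairing the top.} In general, move all pairs with value $h$ to the top of the ranking, and all pairs with value $h^-$ just below them. Replace each $e_i$ by $\min(e_i,h^-)$. Now (A1) holds. We compare the new payment with that of $\cM^*$, profile by profile.

If all values are below $h^-$, nothing changes. If at least two values are $h^-$ or more, the new payment is at least $h^-$. If exactly one is, that buyer wins and pays at most $h^-$. When he pays less than $h^-$, his payment is determined by pairs whose ranking and entry are unchanged, so it equals the payment in $\cM^*$. Since $\cM^*$ never charges more than $h$, the expected loss is at most $(h-h^-)\Pr[\max_iv_i\ge h^-]$.

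\paragraph{Repairing the bottom.} Suppose that every entry value is now $\ell^+$. Set $e_1=\ell$ and move $(1,\ell)$ to the bottom of the ranking. Then (A1) and (A2) both hold. The outcome changes only when $v_i=\ell$ for all $i\ne1$. In that event the payment was at most $\ell^+$ and becomes $\ell$. The two losses add up to at most $\varepsilon$. \qed

\begin{remark}
The two ends of the support are special because the boycott needs some uncertainty to remain. A buyer who has revealed the value $h$ can no longer be paid a bonus. A seller who has learned that every value is $\ell$ can no longer be kept from selling. Conditions (A1) and (A2) let the plan avoid relying on either.
\end{remark}

\section{Directions for further research}\label{sec:open}
Three questions remain. The first is whether Theorem~\ref{thm:main} extends to atomless distributions. Our clock uses the gap between $L$ and $L^+$ to ensure that a buyer who drops out never has a value above the leader's floor. The second is what the seller can earn if buyers never bid above their values. A known rival then serves as a fallback in the last rounds, and Lemma~\ref{lem:one} would need a replacement. The third is how long the horizon must be. Our bound from Lemma~\ref{lem:aux} is exponential in $h/(\alpha L)$, and we do not know whether a polynomial horizon suffices.

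\appendix
\section{Proof of Proposition~\ref{prop:upper}}\label{app:upper}
Take a PBE with revenue $R$, and build a one-shot mechanism from it. The mechanism collects reported values, simulates the equilibrium with those values, and carries out the allocation and payment of a uniformly random round. A buyer who reports $v'$ gets $1/n$ of what he would get in the repeated game by following the strategy of value $v'$. So truthful reporting is optimal and gives nonnegative utility. The mechanism earns $R/n$, and therefore $R/n\le\OPT$. \qed

\end{document}
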